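\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\,\mathrm{d}}
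\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{\bfseries A short proof of Richter's equidistribution theorems
for Hardy field orbits in nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Richter's theorems on sequences
$a_1^{f_1(n)}\cdots a_k^{f_k(n)}\Gamma$ in a nilmanifold $G/\Gamma$, where the
$f_i$ lie in a Hardy field and grow at most polynomially. The proof needs fewer
hypotheses than the original one. It shows that
\begin{itemize}
\item uniform distribution can be tested on the maximal factor torus, with no
commutativity assumption on the $a_i$ and no further condition on the $f_i$; and
\item for commuting $a_i$, the sequence splits into finitely many subsequences
that equidistribute in sub-nilmanifolds, under a condition on the $f_i$ that does
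not involve their derivatives.
\end{itemize}
We replace the sequence by a curve in a larger nilmanifold and use the invariance
of limit measures in the direction of the curve. No earlier equidistribution
theorem for non-abelian nilmanifolds is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Many theorems on multiple recurrence rest, in the end, on an equidistribution
statement for orbits in nilmanifolds. For orbits along functions from a Hardy
field, the basic statements are the four main theorems of Richter
\cite[Theorems A--D]{Ric23}, which underlie the extensions of Szemer\'edi's
theorem in \cite{BMR}. This note gives a short proof of all four. They are
contained in Theorems \ref{thm_A} and \ref{thm_B} below.

By a \emph{simply connected nilpotent Lie group} $G$ we mean a closed, possibly
disconnected, subgroup of a connected and simply connected nilpotent Lie group
$\overline G$.\footnote{Equivalently, $G$ is a nilpotent Lie group whose identity
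component $G^\circ$ is simply connected and for which $G/G^\circ$ is finitely
generated and torsion-free; see \cite[Chapter II]{Rag72}. This covers the setting
of \cite{Ric23}, where roots are unique and $\dom(a)$ is cyclic for
$a\notin G^\circ$: the open subgroup generated by $G^\circ$ and suitable roots of
$a_1,\dots,a_k$ is then of this kind and contains the sequence \eqref{eq_v}.}
For $a\in G$ put $a^t=\exp(t\log a)\in\overline G$ and
$\dom(a)=\{t\in\R:a^t\in G\}$. Let $\Gamma$ be a \emph{lattice} in $G$, that is, a
discrete cocompact subgroup. The \emph{nilmanifold} $X=G/\Gamma$ carries a unique
$G$-invariant probability measure $\mu_X$. Likewise every \emph{sub-nilmanifold},
meaning a closed orbit $Y=Hx$ of a closed subgroup $H$, carries a unique
$H$-invariant probability measure $\mu_Y$. When $X$ is connected, we write
$\vartheta$ for its projection onto the \emph{maximal factor torus}
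$[G^\circ,G^\circ]\backslash X$.

A \emph{Hardy field} $\Hardy$ is a field of germs at $+\infty$ of real functions
that is closed under differentiation. We always assume $\R(t)\subset\Hardy$; every
Hardy field can be enlarged to achieve this. We write $f\ll g$ for $f=O(|g|)$ and
$f\prec g$ for $f=o(|g|)$, and we say that $f$ has \emph{polynomial growth} if
$f\ll t^D$ for some $D$. The sequences of interest are
\begin{equation}\label{eq_v}
v(n)=a_1^{f_1(n)}\cdots a_k^{f_k(n)},\qquad n\in\N,
\end{equation}
where, throughout, $a_i\in G$, the functions $f_i\in\Hardy$ have polynomial
growth, and $f_i(\N)\subset\dom(a_i)$.

\begin{Definition}
A \emph{weight} is a positive function $W\in\Hardy$ with $1\prec W\ll t$. Put
$w(n)=W(n+1)-W(n)$. A sequence $(x_n)$ in $X$ is \emph{$W$-uniformly distributed}
in a sub-nilmanifold $Y$ if
\[
\lim_{N\to\infty}\frac1{W(N)}\sum_{n=1}^N w(n)F(x_n)=\int F\dd\mu_Y
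\qquad\text{for all }F\in C(X).
\]
The weight $W(t)=t$ gives ordinary uniform distribution.
\end{Definition}

For polynomial exponents, Leibman \cite{Lei05} proved that uniform distribution
of $(v(n)\Gamma)$ can be tested on the maximal factor torus, and that the sequence
always equidistributes in sub-nilmanifolds along the residue classes of some
modulus. Hardy field exponents were treated by Boshernitzan \cite{Bos94} on the
circle, and by Frantzikinakis \cite{Fra09} on nilmanifolds for certain families of
functions with distinct growth rates. Richter \cite{Ric23} extended both of
Leibman's results to $W$-uniform distribution of \eqref{eq_v}, for commuting $a_i$
and under the following hypothesis.

\begin{quote}
\textbf{Property (P$_W$):} Every function
$c_1f_1^{(n_1)}+\dots+c_kf_k^{(n_k)}+p$ with $c_i\in\R$, $n_i\ge0$ and
$p\in\R[t]$ is either bounded or $\succ\log W$.
\end{quote}

\noindent His Theorems A and B are the two results for $W(t)=t$. His Theorems C
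and D assert that, for arbitrary $f_i$, they hold with some weight. The proof is a
van der Corput induction on filtered relative self-products of $G$, modelled on
\cite{GT12}; it also uses Leibman's theorems and a separate argument for
sub-linear functions. Bergelson and Reilly \cite{BR26} adapted it to faster
growing weights. Tsinas \cite{Tsi24} obtained complementary results from the
quantitative theorem of Green and Tao \cite{GT12}. His hypotheses involve no
derivatives, but they exclude slowly growing functions such as $\log^2t$.

Our first theorem says that the criterion needs neither (P$_W$) nor commutativity.

\begin{Maintheorem}\label{thm_A}
Let $X=G/\Gamma$ be connected, let $v$ be as in \eqref{eq_v}, and let
$W\in\Hardy$ be any weight. Then $(v(n)\Gamma)$ is $W$-uniformly distributed in
$X$ if and only if $(\vartheta(v(n)\Gamma))$ is $W$-uniformly distributed in
$[G^\circ,G^\circ]\backslash X$.
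\end{Maintheorem}

The second theorem does need a hypothesis, as the sequence $\log n\bmod 1$ shows
for $W(t)=t$. The case $n_1=\dots=n_k=0$ of (P$_W$) is enough.

\begin{quote}
\textbf{Property (Q$_W$):} Every function in $\V=\R f_1+\dots+\R f_k+\R[t]$ is
either bounded or $\succ\log W$.
\end{quote}

\begin{Maintheorem}\label{thm_B}
Let $v$ be as in \eqref{eq_v}, with $a_1,\dots,a_k$ commuting. There is a weight
$W\in\Hardy$ satisfying \textup{(Q$_W$)}. For every such weight there are
$q\in\N$, a closed connected subgroup $H$ of $G$ and points
$x_0,\dots,x_{q-1}\in X$ such that, for each $r$, the orbit $Y_r=Hx_r$ is closed
and $(v(qn+r)\Gamma)_{n\in\N}$ is $W$-uniformly distributed in $Y_r$.
\end{Maintheorem}

Theorem \ref{thm_A} contains \cite[Theorems A and C]{Ric23}, and Theorem
\ref{thm_B} contains \cite[Theorems B and D]{Ric23}.

\subsection{The method and its sources}

Curves are easier to handle than sequences. Where a curve moves fast, integration
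by parts shows that its limit measures are invariant in the direction of motion.
If this happens in every quotient of $X$, the limit measure must be $\mu_X$.
Otherwise some horizontal coordinate moves slowly and can be split off, which
lowers the dimension. This proves Theorem \ref{thm_C}, a statement about curves.
To reach sequences, we view $(v(n)\Gamma)$ as a cross-section of the curve of
Taylor polynomials of $v$. All growth rates and all weights are treated at once,
and no van der Corput inequality, relative product or normal form for derivatives
appears.

The individual devices have well-known ancestors. Invariance of the limit measures
of a curve is central to the work of Shah \cite{Sha94} and Bersudsky, Shah and
Xing \cite{BSX}. The closest earlier result on nilmanifolds is due to Peterzil and
Starchenko \cite{PS21}, who proved continuous-time equidistribution of a single
dense curve definable in a polynomially bounded o-minimal structure. Lemma
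\ref{lem_haar} is a variant of the unique ergodicity arguments of Furstenberg
\cite{Fur61} and Parry \cite{Par70}, and Lemma \ref{lem_mautner} is a case of the
Mautner phenomenon \cite{Moo80}. Splitting off slow and rational factors follows
the factorization of Green and Tao \cite{GT12}. Lifting polynomial orbits to a
larger nilmanifold goes back to \cite{Fur61,Lei05}, and Taylor expansion is used
in \cite{Fra09,Ric23,Tsi24}. Our contribution is to combine these devices through
Theorem \ref{thm_C} and Proposition \ref{prop_seq}.

Beyond textbook material, the only result we quote is Boshernitzan's theorem on
the circle (Theorem \ref{thm_bosh}). It is not needed for Theorem \ref{thm_A}.

\subsection{An application}

Theorem \ref{thm_A} gives the real-exponent form of a conjecture of
Frantzikinakis \cite[p.~357]{Fra09}. Tsinas \cite[Theorem 1.1]{Tsi24} proved it
with $t^\eps$ in place of $\log t$.

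\begin{Corollary}\label{cor}
Let $G$ be connected and $v$ as in \eqref{eq_v}. Suppose that $f-\rho\succ\log t$
for every non-trivial real linear combination $f$ of $f_1,\dots,f_k$ and every
$\rho\in\Q[t]$. Then $(v(n)\Gamma)$ is uniformly distributed in
$\overline{a_1^\R\cdots a_k^\R\Gamma}$.
\end{Corollary}

\section{Preliminaries}

\subsection{Preliminaries on Hardy fields}

Every $f\in\Hardy$ is eventually monotone, and so has a limit in
$[-\infty,\infty]$. Hence any two members of $\Hardy$ have comparable growth, and
the limits in L'H\^opital's rule always exist. That rule shows that
\begin{equation}\label{eq_deriv}
f\ll t^D\quad\Longrightarrow\quad f'\ll t^{D-1}\qquad(D\in\R).
\end{equation}
If $W$ is a weight, then $W'$ is eventually positive, bounded and not integrable.
Thus $\kappa=\lim tW''/W'=\lim\log W'/\log t$ lies in $[-1,0]$, and similarly
$tW'/W$ is bounded. Integrating $W''/W'$ gives
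\begin{equation}\label{eq_regvar}
W'(t_2)/W'(t_1)\to\lambda^\kappa
\qquad\text{when }t_1\to\infty\text{ and }t_2/t_1\to\lambda\in(0,\infty).
\end{equation}
Finitely many terms never affect our averages, so we ignore small values of $t$
and $n$. We write $e(x)=e^{2\pi ix}$.

\begin{Theorem}[{\cite[Theorem 1.3]{Bos94}}]\label{thm_bosh}
If $f\in\Hardy$ has polynomial growth and $f-\rho\succ\log t$ for all
$\rho\in\Q[t]$, then $\frac1N\sum_{n\le N}e(f(n))\to0$.
\end{Theorem}

\subsection{Preliminaries on nilpotent Lie groups}

Let $G$ be a connected and simply connected nilpotent Lie group with Lie algebra
$\g$ and lattice $\Gamma$. We use the following standard facts; see
\cite[Chapter II]{Rag72} and \cite[Chapters 1 and 5]{CG90}.

\begin{enumerate}[label=(N\arabic*),leftmargin=*]
\item\label{N1}
The map $\exp\colon\g\to G$ is a diffeomorphism, and the
Baker--Campbell--Hausdorff (BCH) formula is a finite sum with rational
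coefficients. The connected Lie subgroups are the sets $\exp\mathfrak h$ with
$\mathfrak h$ a subalgebra. Commuting elements have commuting logarithms.
\item\label{N2}
A proper subalgebra of $\g$ is smaller than its normalizer, a non-zero ideal meets
the centre non-trivially, and a subalgebra that maps onto $\g/[\g,\g]$ equals $\g$.
\item\label{N3}
A closed subgroup is cocompact if and only if it lies in no proper connected Lie
subgroup.
\item\label{N4}
The $\Q$-span $\g_\Q$ of $\log\Gamma$ is a rational form of $\g$, and $\log\Gamma$
contains the $\Z$-span of a basis of $\g_\Q$. Put $G_\Q=\exp\g_\Q$. A subgroup
$H=\exp\mathfrak h$ is \emph{rational} if $\mathfrak h$ is spanned by elements of
$\g_\Q$; in particular, rational subgroups are connected. There are countably many
of them, and the centre is one. If $H$ is rational and $b\in G_\Q$, then
$H\cap b\Gamma b^{-1}$ is a lattice in $H$ with rational form
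$\mathfrak h\cap\g_\Q$. If $K$ is rational and normal, then $K\backslash X$ is a
nilmanifold of the group $G/K$.
\item\label{N5}
A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$
with $\eta(\Gamma)\subset\Z$. Its kernel is rational. The functions $e(\eta)$ are
the characters of the maximal factor torus, and a non-zero $\eta$ exists unless
$G$ is trivial.
\end{enumerate}

When $G$ is disconnected we take $\overline G$ as small as possible. By \ref{N3},
$\Gamma$ is then a lattice in $\overline G$, and $X$ is a closed subset of
$\overline G/\Gamma$. Note that
\begin{equation}\label{eq_inside}
\text{if $L\subset\overline G$ is a connected subgroup and $Lx\subset X$ for some
$x$, then $L\subset G^\circ$.}
\end{equation}

\subsection{Preliminaries on local limits}

Let $I$ be a compact interval, and let $x_N\colon I\to X$ be measurable maps
indexed by an infinite subset of $\N$. A family $(\mu_s)_{s\in I}$ of probability
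measures on $X$ is the \emph{local limit} (or Young measure) of $(x_N)$ if, for
every $F\in C(X)$,
\[
F\circ x_N\longrightarrow\Big(s\mapsto\int F\dd\mu_s\Big)
\qquad\text{weakly in }L^2(I).
\]
It suffices to test this against indicator functions of intervals. A local limit
is unique up to a null set of $s$. It always exists along a subsequence: push
Lebesgue measure forward under $s\mapsto(s,x_N(s))$, take a weak$^*$ limit, and
disintegrate it over $I$.

Local limits are compatible with subsequences, subintervals and continuous maps.
Also, if continuous maps $\sigma_N\colon I\to G$ converge uniformly to $\sigma$,
then $(\sigma_Nx_N)$ has local limit $(\sigma(s)\mu_s)$. To see this, approximate
$F(\sigma(s)x)$ uniformly by finite sums $\sum_i\alpha_i(s)F_i(x)$.

Fix a weight $W$, and define a change of time by
\[
t_N(s)=W^{-1}\big(sW(N)\big).
\]
On any compact interval $I\subset(0,1]$, the function $t_N$ is defined for large
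$N$ and tends to infinity uniformly. The set where $\lfloor t_N(s)\rfloor=n$ is an
interval of length $w(n)/W(N)$, and $w$ is bounded. So for any sequence $(x_n)$ in
$X$ and $0<a<b\le1$,
\begin{equation}\label{eq_time}
\int_a^bF(x_{\lfloor t_N(s)\rfloor})\dd s
=\frac1{W(N)}\sum_{t_N(a)<n\le t_N(b)}w(n)F(x_n)+o(1).
\end{equation}

\begin{Lemma}\label{lem_local}
A sequence $(x_n)$ is $W$-uniformly distributed in $X$ if and only if, on every
interval $[\delta,1]$ with $0<\delta<1$, the maps
$s\mapsto x_{\lfloor t_N(s)\rfloor}$ have the constant local limit $\mu_X$.
\end{Lemma}

\begin{proof}
Since $W(t_N(s))=sW(N)$, uniform distribution makes the right side of
\eqref{eq_time} tend to $(b-a)\int F\dd\mu_X$. For the converse take
$[a,b]=[\delta,1]$, note that the terms with $n\le t_N(\delta)$ have total weight
$(\delta+o(1))W(N)$, and let $\delta\to0$.
\end{proof}

\section{Reducing Theorems \ref{thm_A} and \ref{thm_B} to Theorem \ref{thm_C}}

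Fix a weight $W\in\Hardy$, and let $I\subset(0,1]$ be a compact interval.

\begin{Definition}
A sequence of functions $\alpha_N\colon I\to\R$ is \emph{tame} if there are
$h_1,\dots,h_m\in\Hardy$ such that, for all large $N$, the function $\alpha_N$ is
a real linear combination of $h_1\circ t_N,\dots,h_m\circ t_N$. The coefficients
may depend on $N$ in any way. For connected $G$, a sequence of curves
$g_N\colon I\to G$ is \emph{tame} if the coordinates of $\log g_N$ are tame.
\end{Definition}

Sums and products of tame functions are tame. So are derivatives, because
$(h\circ t_N)'=W(N)\,(h'/W')\circ t_N$. By BCH, products and homomorphic images of
tame curves are tame.

\begin{Definition}
A probability measure on $X$ is \emph{algebraic} if, for some connected Lie
subgroup $L$ of $G$, it is $L$-invariant and concentrated on countably many
$L$-orbits.
\end{Definition}

\begin{Maintheorem}\label{thm_C}
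Let $G$ be connected, and let $g_N\colon I\to G$ be a tame sequence of curves such
that $(g_N\Gamma)$ has a local limit $(\mu_s)$. Then $\mu_s$ is algebraic for
almost every $s$.
\end{Maintheorem}

We prove Theorem \ref{thm_C} in Section \ref{sec_C}. In this section we deduce the
results of the introduction from it.

\subsection{From curves to sequences}

\begin{Proposition}\label{prop_seq}
Let $G$ be connected, and let $v(t)=\exp\varphi(t)$, where the coordinates of
$\varphi$ lie in $\Hardy$ and have polynomial growth. Suppose that the maps
$s\mapsto v(\lfloor t_N(s)\rfloor)\Gamma$ on $I$ have a local limit $(\mu_s)$
along a subsequence. Then $\mu_s$ is algebraic for almost every $s$.
\end{Proposition}

\begin{proof}
Let $G$ be $c$-step nilpotent, choose $D\in\N$ with $|\varphi|\ll t^D$, and put
$d=cD$.

\emph{Step 1: a nilmanifold of polynomials.}
Let $\p$ be the Lie algebra generated, under the pointwise bracket, by the
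polynomials $\R\to\g$ of degree at most $d$ in a variable $z$. Its members have
degree at most $cd$, and it is invariant under shifts of $z$. We regard
$P=\exp\p$ as a group of maps $\R\to G$ under pointwise multiplication.

The subgroup $\Lambda=\{p\in P:p(\Z)\subset\Gamma\}$ is discrete, since $p$ is
determined by $p(0),\dots,p(cd)$. It contains the maps $z\mapsto\gamma^{z^j}$ for
$\gamma\in\Gamma$ and $0\le j\le d$, whose logarithms generate $\p$. So $\Lambda$
is a lattice by \ref{N3}. Put $Y=P/\Lambda$.

Now adjoin the shifts. Let
\[
\widehat G=P\rtimes\tau^\R,\qquad\tau^up\,\tau^{-u}=p(\cdot+u),\qquad
\widehat\Gamma=\Lambda\rtimes\tau^\Z,\qquad\widehat X=\widehat G/\widehat\Gamma.
\]
The Lie algebra $\p\rtimes\R\partial_z$ of $\widehat G$ is nilpotent, because an
iterated bracket vanishes if it has more than $c$ entries from $\p$ or more than
$c^2d$ entries $\partial_z$. Thus $\widehat X$ is a nilmanifold. It fibres over
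$\R/\Z$, with fibres $\tau^uY$ for $0\le u<1$.

\emph{Step 2: the curve of Taylor polynomials.}
Define
\[
T_t(z)=\sum_{j=0}^d\frac{z^j}{j!}\varphi^{(j)}(t),\qquad
\widehat v(t)=\exp(T_t)\,\tau^t\in\widehat G,\qquad
y_n=\exp(T_n)\Lambda\in Y.
\]
By BCH the coordinates of $\log\widehat v$ lie in $\Hardy$, so the curves
$\widehat v\circ t_N$ are tame. For $n\in\N$ and $u\in[0,1]$ put
$E_{n,u}=T_{n+u}(\cdot-u)-T_n\in\p$. Since $\tau^n\in\widehat\Gamma$,
\[
\widehat v(n+u)\widehat\Gamma=\tau^u\,\exp(T_n+E_{n,u})\exp(-T_n)\,y_n.
\]
We have $\partial_u\big(T_{n+u}(z-u)\big)=\varphi^{(d+1)}(n+u)(z-u)^d/d!$, so
\eqref{eq_deriv} gives $|E_{n,u}|\ll n^{D-d-1}$ and $|T_n|\ll n^D$. By BCH, the
logarithm of $\exp(T_n+E_{n,u})\exp(-T_n)$ is a fixed linear combination of
brackets of length at most $c$ in $T_n$ and $E_{n,u}$, each of which involves
$E_{n,u}$. It is therefore $O(n^{cD-d-1})=O(1/n)$. Hence the distance from
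$\widehat v(n+u)\widehat\Gamma$ to $\tau^uy_n$ tends to $0$, uniformly in $u$.
Together with \eqref{eq_regvar}, this gives
\[
\int_n^{n+1}F(\widehat v(t)\widehat\Gamma)\,W'(t)\dd t
=w(n)\Big(\int_0^1F(\tau^uy_n)\dd u+o(1)\Big),\qquad F\in C(\widehat X).
\]
Pass to a subsequence along which $s\mapsto y_{\lfloor t_N(s)\rfloor}$ has a local
limit $(\nu_s)$. Sum the last identity over $t_N(a)<n\le t_N(b)$, divide by
$W(N)$, and use \eqref{eq_time}. This shows that
$s\mapsto\widehat v(t_N(s))\widehat\Gamma$ has the local limit
\[
\widehat\mu_s=\int_0^1\tau^u\nu_s\dd u.
\]
By Theorem \ref{thm_C}, almost every $\widehat\mu_s$ is algebraic.

\emph{Step 3: return to $X$.}
Suppose $\widehat\mu_s$ is algebraic with group $L$. The group $L_0=L\cap P$ is
connected by \ref{N1}, and it preserves each fibre. Uniqueness of disintegration,
applied to a countable dense subset of $L_0$, shows that $\tau^u\nu_s$ is
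$L_0$-invariant for almost every $u$. For almost every $u$ this measure is also
concentrated on countably many $L$-orbits. Each $L$-orbit meets the fibre
$\tau^uY$ in countably many $L_0$-orbits, because $L_0$ has countable index in
$L\cap P\tau^\Z$. Choosing one good $u$, we find that $\nu_s$ is algebraic with
group $\tau^{-u}L_0\tau^u\subset P$.

Finally, the homomorphism $p\mapsto p(0)$ induces an equivariant map $Y\to X$ that
sends $y_n$ to $v(n)\Gamma$. It sends $\nu_s$ to $\mu_s$ for almost every $s$, and
it sends algebraic measures to algebraic measures.
\end{proof}

\subsection{Proof of Theorem \ref{thm_A}}

\begin{proof}[Proof of Theorem \ref{thm_A}]
The map $\vartheta$ sends $\mu_X$ to Haar measure, which gives one implication.
For the other, assume that $(\vartheta(v(n)\Gamma))$ is $W$-uniformly distributed.
Let $(\mu_s)$ be a local limit of $s\mapsto v(\lfloor t_N(s)\rfloor)\Gamma$ on
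$[\delta,1]$ along some subsequence. By Lemma \ref{lem_local}, almost every
$\vartheta_*\mu_s$ is Haar measure, and it suffices to show that $\mu_s=\mu_X$
almost everywhere.

The coordinates of $\log v$ are polynomials in $f_1,\dots,f_k$, so Proposition
\ref{prop_seq} applies in $\overline G/\Gamma$. Thus almost every $\mu_s$ is
algebraic, with some group $L\subset\overline G$. This group preserves the support
of $\mu_s$, so $L\subset G^\circ$ by \eqref{eq_inside}. As $X$ is connected,
$X=G^\circ/(G^\circ\cap\Gamma)$. Haar measure on the maximal factor torus is
concentrated on countably many $L$-orbits, so $L$ maps onto
$G^\circ/[G^\circ,G^\circ]$. By \ref{N2} we get $L=G^\circ$, and hence
$\mu_s=\mu_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Replace $G$ by the smallest rational subgroup containing all the $a_i$. Then no
non-zero horizontal character $\eta$ vanishes on all of them, so Theorem
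\ref{thm_bosh} applies to $\eta\circ v=\sum_i\eta(a_i)f_i$. By Weyl's criterion
and Theorem \ref{thm_A}, the sequence is uniformly distributed in $X$. In
particular $X=\overline{a_1^\R\cdots a_k^\R\Gamma}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_B}}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The space $\{f\in\V:f\ll t\}$ is finite-dimensional, so only finitely many growth
rates occur in it. Let $W$ be a positive unbounded member of least growth. Every
unbounded $f\in\V$ satisfies $f\gg W\succ\log W$, so (Q$_W$) holds.

Now let $W$ be any weight satisfying (Q$_W$). We may assume $G=\overline G$.
Indeed, a sub-nilmanifold of $\overline G/\Gamma$ in which a sequence from $X$
equidistributes must lie in $X$, and then \eqref{eq_inside} applies.

\emph{Step 1: factorization.}
Let $\V_0\subset\V$ consist of the functions that differ from a polynomial by a
bounded function, and let $h_1,\dots,h_m$ be a basis of a complement of $\V_0$ in
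$\V$. Each $f_i$ is the sum of a convergent function, a linear combination of the
$h_j$, and a polynomial without constant term. Since the $a_i$ commute,
\[
v(t)=\sigma(t)\,b_1^{h_1(t)}\cdots b_m^{h_m(t)}\,p(t).
\]
Here $\sigma(t)$ tends to some $\sigma_\infty\in G$, the $b_j$ lie in $G$, and $p$
is a \emph{polynomial curve}, by which we mean that $\log p$ is a polynomial
vanishing at $0$. Call a polynomial curve \emph{rational} if the coefficients of
its logarithm lie in $\g_\Q$. Both classes of curves are groups, by BCH.

Choose a rational subgroup $H_*$ of least dimension such that
$b_1,\dots,b_m\in H_*$ and $p=p_*\gamma$ for some polynomial curve $p_*$ in $H_*$
and some rational polynomial curve $\gamma$ in $G$. (The group $G$ itself
qualifies.) Then $v=\sigma v_*\gamma$, where
$v_*=b_1^{h_1}\cdots b_m^{h_m}p_*$ takes values in $H_*$.

Let $\eta\colon H_*\to\R$ be a non-zero continuous homomorphism with
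$\eta(H_*\cap G_\Q)\subset\Q$. We claim that
\begin{equation}\label{eq_far}
\eta\circ v_*-\rho\succ\log W\qquad\text{for all }\rho\in\Q[t].
\end{equation}
The left side equals $\sum_j\eta(b_j)h_j+\eta\circ p_*-\rho$, which lies in $\V$.
If \eqref{eq_far} fails, this function is bounded by (Q$_W$). Then all $\eta(b_j)$
vanish, and $\rho_*=\eta\circ p_*$ equals $\rho-\rho(0)\in\Q[t]$. Take
$b\in H_*\cap G_\Q$ with $\eta(b)=1$. The factorization
$p=(p_*b^{-\rho_*})(b^{\rho_*}\gamma)$ shows that $\ker\eta$ also qualifies,
contrary to the choice of $H_*$. This proves \eqref{eq_far}.

\emph{Step 2: residue classes.}
The polynomial $(r,l)\mapsto\log\big(\gamma(r)^{-1}\gamma(r+l)\big)$ has
coefficients in $\g_\Q$ and vanishes at $l=0$. By \ref{N4} there is therefore
$q\in\N$ with $\gamma(qn+r)\Gamma=\gamma(r)\Gamma$ for all integers $n$ and $r$.
Thus
\[
v(qn+r)\Gamma=\sigma(qn+r)\,v_*(qn+r)\,\gamma(r)\Gamma.
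\]
Fix $0\le r<q$. The orbit $H_*\gamma(r)\Gamma$ is a copy of the nilmanifold
$H_*/(H_*\cap\gamma(r)\Gamma\gamma(r)^{-1})$, and by \ref{N4} its non-zero
horizontal characters satisfy \eqref{eq_far}. We work in the Hardy field
$\{f(qt+r):f\in\Hardy\}$ with the weight $W_r(t)=W(qt+r)$. By Lemma
\ref{lem_circle}, Weyl's criterion and Theorem \ref{thm_A}, the sequence
$v_*(qn+r)\gamma(r)\Gamma$ is $W_r$-uniformly distributed in $H_*\gamma(r)\Gamma$.
(Theorem \ref{thm_A} applies to $v_*$, since its proof uses only that the
coordinates of the logarithm are Hardy field functions of polynomial growth.)

By \eqref{eq_regvar}, $(W_r(n+1)-W_r(n))/w(n)\to q^{1+\kappa}$, so $W_r$-uniform
and $W$-uniform distribution coincide. As $\sigma(qn+r)\to\sigma_\infty$, the
theorem follows with $H=\sigma_\infty H_*\sigma_\infty^{-1}$ and
$x_r=\sigma_\infty\gamma(r)\Gamma$.
\end{proof}

\begin{Remark}
The group $H$ depends on the polynomial exponents, and not only on the elements
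they are attached to. For irrational $\alpha$, consider the commuting maps
$a_1(x,y)=(x+\alpha,y+2x+\alpha)$ and $a_2(x,y)=(x,y-\alpha)$ of $\R^2/\Z^2$. Then
$a_1^\Z a_2^\Z(0,0)$ is dense, while $a_1^na_2^{n^2}(0,0)=(n\alpha,0)$. For this
reason we do not claim the explicit description of the limit in the auxiliary
Theorems F and G of the arXiv version of \cite{Ric23}. The statements of Theorems
A--D there do not involve it.
\end{Remark}

\section{Proof of Theorem \ref{thm_C}}\label{sec_C}

In this section $G$ is connected. We first show that a small amount of invariance
in every quotient forces a measure to be $\mu_X$. We then show that fast curves
supply this invariance, and we conclude by induction on the dimension.

\subsection{A criterion for Haar measure}

\begin{Lemma}\label{lem_mautner}
Let $\psi$ be a vector in a strongly continuous unitary representation of $G$.
Then the Lie algebra $\s$ of its stabilizer is an ideal of $\g$.
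\end{Lemma}

\begin{proof}
Let $\n$ be the normalizer of $\s$, and let $\zeta\in\g$ normalize $\n$. By
\ref{N2} it suffices to show that $\zeta\in\n$.

For $r\neq0$ put $b_r=\exp(r\zeta)$ and $\s_r=\Ad(b_r)\s$. Then $\s_r\subset\n$,
so $\s_r+\s$ is a subalgebra and $\exp(\s_r+\s)=\exp(\s_r)\exp(\s)$. Since
$\exp\s$ fixes $\psi$ and $\exp\s_r$ fixes $b_r\psi$, every element of this group
moves $\psi$ by at most $2\|b_r\psi-\psi\|$. For $\xi\in\s$, apply this to
$\exp\big((\Ad(b_r)\xi-\xi)/r\big)$ and let $r\to0$. We find that
$\exp[\zeta,\xi]$ fixes $\psi$. The same holds for all multiples of $\xi$, so
$[\zeta,\xi]\in\s$. Hence $\zeta\in\n$.
\end{proof}

\begin{Lemma}\label{lem_haar}
Let $\mu$ be a probability measure on $X$. Suppose that, for every rational normal
subgroup $K\ne G$, the image of $\mu$ in $K\backslash X$ is invariant under a
non-trivial one-parameter subgroup of $G/K$. Then $\mu=\mu_X$.
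\end{Lemma}

\begin{proof}
We use induction on $\dim G$; the case $\dim G=0$ is trivial. The hypothesis
passes to quotients. So $\mu$ and $\mu_X$ agree on every continuous function that
is invariant under a non-trivial rational normal subgroup.

Let $Z$ be the centre of $G$. For a continuous homomorphism $\chi\colon Z\to\R$
with $\chi(Z\cap\Gamma)\subset\Z$, put
\[
C_\chi=\{F\in C(X):F(zx)=e(\chi(z))F(x)\text{ for all }z\in Z,\ x\in X\}.
\]
By Fej\'er's theorem on the torus $Z/(Z\cap\Gamma)$, these spaces span a dense
subspace of $C(X)$. If $\ker\chi$ is non-trivial, then $\mu$ and $\mu_X$ agree on
$C_\chi$ by the first paragraph. So assume that $\dim Z=1$ and $\chi\ne0$. Then
$\mu_X$ vanishes on $C_\chi$, and we must show that $\mu$ does too.

For $F\in C_\chi$ the function $|F|$ is $Z$-invariant, so
\[
\Big|\int F\dd\mu\Big|\le\int|F|\dd\mu=\int|F|\dd\mu_X\le\|F\|_{L^2(\mu_X)}.
\]
Hence there is a unique $\psi$ in the $L^2(\mu_X)$-closure of $C_\chi$ such that
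$\int F\dd\mu=\langle F,\psi\rangle$ for all $F\in C_\chi$. The group $G$ acts
unitarily on this closure. By uniqueness, $\psi$ is fixed by every element that
preserves $\mu$, and so by a non-trivial one-parameter subgroup. By Lemma
\ref{lem_mautner} and \ref{N2}, it is fixed by the one-dimensional centre $Z$. But
$Z$ acts by a non-trivial character. Thus $\psi=0$.
\end{proof}

\subsection{Invariance in the direction of motion}

For $\xi\in\g$ and $F\in C^\infty(X)$ write
$(\xi F)(x)=\frac{\mathrm d}{\mathrm dr}F(\exp(r\xi)x)\big|_{r=0}$. The
\emph{velocity} of a curve $g=\exp\varphi$ is the finite sum
$\omega=\sum_{j\ge0}(\ad\varphi)^j\varphi'/(j+1)!$. It satisfies
\begin{equation}\label{eq_chain}
\frac{\mathrm d}{\mathrm ds}F(g(s)\Gamma)=(\omega(s)F)(g(s)\Gamma).
\end{equation}
The velocities of a tame sequence of curves have tame coordinates.

\begin{Lemma}\label{lem_fast}
Let $g_N$ and $\mu_s$ be as in Theorem \ref{thm_C}, and let $\omega_N$ be the
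velocity of $g_N$. For almost every $s\in I$, at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item along a subsequence, the $\omega_N$ are uniformly bounded on a fixed
neighbourhood of $s$;
\item $\mu_s$ is invariant under a non-trivial one-parameter subgroup of $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix an inner product on $\g$, and put
\[
\eps_N=(1+|\omega_N|^2)^{-1/2},\qquad\xi_N=\eps_N\omega_N,
\qquad\text{so that}\quad\eps_N^2+|\xi_N|^2=1.
\]
The derivative of $\eps_N$, and of each coordinate of $\xi_N$, is $\eps_N^3$ times
a tame function. By Lemma \ref{lem_zeros}, these functions are therefore piecewise
monotone with a bounded number of pieces. Using Helly's selection theorem, pass to
a subsequence along which $\eps_N\to\eps$ and $\xi_N\to\xi$ pointwise, and along
which the endpoints of the pieces converge.

The function $\eps\ge0$ is again piecewise monotone. So all but finitely many
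$s\in I$ lie in the interior of a compact interval $J\subset I$ with rational
endpoints such that $\eps_N$ is monotone on $J$ for large $N$, and $\eps$ vanishes
either nowhere or everywhere on $J$. If $\eps$ vanishes nowhere on $J$, then by
monotonicity the $\eps_N$ are uniformly bounded away from $0$ on $J$, and (a)
holds.

Suppose that $\eps=0$ on $J$. Then $|\xi|=1$ on $J$. For $F\in C^\infty(X)$ and
$[a,b]\subset J$, equation \eqref{eq_chain} and integration by parts give
\[
\Big|\int_a^b(\xi_N(s)F)(g_N(s)\Gamma)\dd s\Big|
=\Big|\int_a^b\eps_N(s)\frac{\mathrm d}{\mathrm ds}F(g_N(s)\Gamma)\dd s\Big|
\le2\|F\|_\infty\max\{\eps_N(a),\eps_N(b)\}.
\]
The right side tends to $0$. On the left, expand $\xi_N$ in a basis of $\g$. Its
coordinates converge in the norm of $L^2(I)$, so the definition of a local limit
yields
\[
\int_a^b\!\!\int\xi(s)F\dd\mu_s\dd s=0.
\]
Let $[a,b]$ vary, and let $F$ run through a countable $C^1$-dense subset of
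$C^\infty(X)$. It follows that, for almost every $s\in J$, we have
$\int\xi(s)F\dd\mu_s=0$ for all smooth $F$. Applied to the translates of $F$, this
says that $r\mapsto\int F(\exp(r\xi(s))x)\dd\mu_s(x)$ has derivative zero. So (b)
holds.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm_C}]
We use induction on $\dim G$; the case $\dim G=0$ is trivial. Call a compact
interval $J\subset I$ \emph{slow} if, for some non-zero horizontal character
$\eta$, the derivatives $(\eta\circ g_N)'$ are uniformly bounded on $J$ along a
subsequence. Let $U$ be the union of the interiors of the slow intervals.

\emph{Points outside $U$.}
Let $K\ne G$ be rational and normal, and apply Lemma \ref{lem_fast} to the images
of the $g_N$ in $G/K$. By \ref{N5}, some non-zero horizontal character $\eta$
factors through $G/K$, and $(\eta\circ g_N)'$ is a fixed linear function of the
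velocity in $G/K$. So alternative (a) puts an interior point of $I$ in $U$, and
(b) must hold for almost every $s\notin U$. There are only countably many $K$.
Hence Lemma \ref{lem_haar} gives $\mu_s=\mu_X$ for almost every $s\notin U$, and
this measure is algebraic.

\emph{Points in $U$.}
Countably many slow intervals cover $U$, so it suffices to treat one of them, say
$J=[a,b]$. Pass to the corresponding subsequence. Rescale $\eta$ so that
$\eta(\Gamma)=\Z$, and pick $\gamma\in\Gamma$ with $\eta(\gamma)=1$. On $J$ define
\[
m_N=\lfloor\eta(g_N(a))\rfloor,\qquad\beta_N=\eta\circ g_N-m_N,\qquad
\widetilde g_N=\gamma^{-\beta_N}g_N\gamma^{-m_N}.
\]
The curves $\widetilde g_N$ are tame and lie in the rational subgroup $\ker\eta$,
and $g_N\Gamma=\gamma^{\beta_N}\widetilde g_N\Gamma$. The functions $\beta_N$ are
uniformly bounded and uniformly Lipschitz. Along a further subsequence, they
converge uniformly to some $\beta$, and $(\widetilde g_N\Gamma)$ has a local limit
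$(\widetilde\mu_s)$. Then $\mu_s=\gamma^{\beta(s)}\widetilde\mu_s$ for almost
every $s\in J$. By the induction hypothesis for $\ker\eta$, almost every
$\widetilde\mu_s$ is algebraic, and translates of algebraic measures are
algebraic.
\end{proof}

\appendix
\section{Appendix}

\subsection{Zeros of linear combinations}

\begin{Lemma}\label{lem_zeros}
For $h_1,\dots,h_m\in\Hardy$ there is $t_0$ such that every real linear
combination of $h_1,\dots,h_m$ either vanishes identically on $[t_0,\infty)$ or
has fewer than $m$ zeros there.
\end{Lemma}

\begin{proof}
We use induction on $m$, starting from the trivial case $m=0$. If $h_m$ is
eventually zero, discard it. Otherwise it eventually has no zeros, and after
dividing by it we may assume $h_m=1$. The derivative of a combination $h$ is then
a combination of $h_1',\dots,h_{m-1}'$. On the half-line given by the induction
hypothesis, either $h$ is constant or $h'$ has fewer than $m-1$ zeros. In the
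second case Rolle's theorem finishes the proof.
\end{proof}

\subsection{Weighted averages on the circle}

The following weighted form of Theorem \ref{thm_bosh} is a routine consequence of
it; compare \cite[Theorem 5.1]{Ric23}.

\begin{Lemma}\label{lem_circle}
Let $W\in\Hardy$ be a weight. If $f\in\Hardy$ has polynomial growth and
$f-\rho\succ\log W$ for all $\rho\in\Q[t]$, then
$\sum_{n\le N}w(n)e(f(n))=o(W(N))$.
\end{Lemma}

\begin{proof}
First let $z(n)$ be any bounded sequence with Ces\`aro mean zero, so that
$S(t)=\int_1^tz(\lfloor x\rfloor)\dd x=o(t)$. Since $tW'\ll W$ and $tW''\ll W'$,
integration by parts gives
\begin{equation}\label{eq_abel}
\sum_{n\le N}w(n)z(n)=S(N)W'(N)-\int_{t_0}^NS\,W''\dd t+O(1)=o(W(N)).
\end{equation}
So we are done if Theorem \ref{thm_bosh} applies to $f$.

Otherwise $f=\rho+h$ with $\rho\in\Q[t]$ and $\log W\prec h\ll\log t$. Then
$h'\to0$ by \eqref{eq_deriv}. The sequence $e(\rho(n))$ is periodic; let $C$ be
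its mean. Summing over periods shows that $(e(\rho(n))-C)e(h(n))$ has Ces\`aro
mean zero. In view of \eqref{eq_abel}, it remains to bound
\[
\sum_{n\le N}w(n)e(h(n))=\int_{t_0}^Ne(h)\,h'R\dd t+o(W(N)),
\qquad\text{where }R=W'/h'.
\]
The function $R\in\Hardy$ is eventually monotone, so integration by parts bounds
the integral by $O(1+|R(N)|)$. Finally, $R/W=(\log W)'/h'\to0$ by L'H\^opital's
rule.
\end{proof}

\end{document}
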